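\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist[enumerate]{label={\arabic*)},itemsep=0pt,topsep=4pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\tr}{{\mathsf T}}
\newcommand{\mK}{{\mathsf K}}
\newcommand{\R}{\mathbb R}
\newcommand{\Hinf}{\mathcal H_\infty}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
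\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bs}{\mathbf s}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\trace}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\title{\bf The Generic Optimization Landscape of Multivariable\\ $\Hinf$ Output-Feedback Control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper asks whether local minima of the $\Hinf$ cost over dynamic output-feedback controllers are globally optimal. The existing answer covers only controllers whose Lyapunov certificate has an invertible off-diagonal block. We remove this hypothesis for almost every plant with full-rank disturbance and performance channels, for any numbers of inputs and outputs. We show that 1) every \emph{minimal} local minimizer of at least the plant order is globally optimal, and so is every controller that is a local minimizer after one decoupled state is appended; 2) as a consequence, full-order synthesis has no spurious local minimum in the frequency domain; 3) the condition on the realization is necessary, since an \emph{open set} of two-input plants has non-minimal local minimizers that are suboptimal by any prescribed factor. For a generic plant, spurious local minima of the full-order problem are thus caused by the realization alone.
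\end{abstract}

\section{Introduction}

$\Hinf$ synthesis is a basic problem of robust control. When the controller has the order of the plant, it can be solved through Riccati equations \cite{dgkf} or linear matrix inequalities (LMIs) \cite{ga,sgc}. Another approach is to minimize the closed-loop norm directly over the controller matrices, as in nonsmooth synthesis \cite{an,hifoo} and in policy search \cite{gh}. These are local methods applied to a nonconvex function, so one needs to know when a local minimum is global.

For Linear Quadratic Gaussian (LQG) control the answer is known. Zheng, Tang and Li \cite{ztl} proved that minimal full-order stationary points are globally optimal, and Zheng and Tang \cite{zt26} recently extended this to all local minima. For $\Hinf$ control, the best available result is due to Tang and Zheng \cite{tz}: a Clarke stationary point is globally optimal if it is \emph{non-degenerate}, meaning that the bounded real inequality at its exact cost has a solution $P\succ0$ with invertible off-diagonal block. Nothing guarantees this at a local minimizer, and even optimal controllers can be degenerate \cite[Appendix C]{zpt}. To our knowledge, the status of degenerate local minimizers has remained open.

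\subsection{Our contributions}

We settle this question for generic plants whose disturbance and performance channels have full rank (Assumption~\ref{as:rank}).

First, we prove that for almost every such plant, a minimal local minimizer of at least the plant order is globally optimal, with no hypothesis on its certificate. Moreover, a suboptimal controller of any order and in any realization fails to be a local minimizer once a single decoupled stable state is appended (Theorem~\ref{th:main}). It follows that the cost has no spurious local minimum over controller transfer matrices of degree at most $n$, where $n$ is the plant order (Corollary~\ref{cor:freq}).

Second, we show that both qualifications are needed. Unlike in LQG control, non-minimal realizations create spurious local minima, and these survive all small perturbations of the plant (Theorem~\ref{th:open}). The exceptional null set of plants can also be nonempty (Example~\ref{ex:null}).

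We follow the route of \cite{ztl}: lift the controller together with a Lyapunov matrix $P$, normalize by a similarity transformation, and use the hidden convexity in the blocks $P_{11}$ and $(P^{-1})_{11}$. In LQG control, minimality forces the off-diagonal block to be invertible at a stationary point. That step has no counterpart here. We replace it by a second-order argument in which the plant varies together with the controller.

\subsection{Related work}

\paragraph{Landscape of $\Hinf$ control.} Under state feedback, all Clarke stationary points are globally optimal \cite{gh}. Under output feedback, Hu and Zheng \cite{hz} adapted \cite{ztl} to show that strict sublevel sets have at most two path-connected components. This does not exclude a plateau of suboptimal local minimizers. The theorem of \cite{tz} was placed in the framework of extended convex lifting in \cite{zpt} and made quantitative by Soleymani and Jaillet \cite{sj}. These three works treat stationary points and need no genericity, but they all assume non-degeneracy.

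\paragraph{Landscape of LQG control.} Appending decoupled states was used in \cite{ztl} to construct stationary points, and in \cite{zt26} to test optimality. The two parts of Theorem~\ref{th:main} are the $\Hinf$ counterparts of the minimality theorem of \cite{ztl} and of the test in \cite{zt26}. The proofs there use the gradient and Hessian of a smooth cost. Theorem~\ref{th:open} shows that the main theorem of \cite{zt26} has no $\Hinf$ counterpart, even for generic plants.

\paragraph{Generic non-convex optimization.} Deriving dual feasibility from a second-order condition at a rank-deficient point is the idea behind the guarantees for Burer--Monteiro factorizations; see \cite{bvb}. Generic regularity of semialgebraic problems is studied in \cite{dil}, and second-order conditions for semidefinite constraints in \cite{shapiro}. We borrow these ideas, and prove the versions that we need.

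\subsection{Paper outline}
Section~\ref{sec:problem} formulates the problem. Section~\ref{sec:main} states and proves the global optimality theorem. Section~\ref{sec:sharp} shows that it is sharp, and Section~\ref{sec:conclusion} concludes. The appendix contains two auxiliary proofs.

\subsection*{Notations}
We write $[a;b]$ for vertical stacking, $X^+$ for the pseudoinverse, and $\ip XY=\trace(X^\tr Y)$. A quadratic form is identified with its symmetric matrix. Elements of $\R^N$ are row vectors, and $\row X$ is the row space of $X$. For a subspace $\mathcal V\subseteq\R^N$, the matrix $E_{\mathcal V}$ is the orthogonal projector, and $\mathcal V\ominus\mathcal V'=\mathcal V\cap\mathcal V'^\perp$. The prefix $\delta$ denotes a first-order variation.

\section{Problem Statement}\label{sec:problem}

\subsection{The $\Hinf$ control problem}
Consider the plant
\begin{equation}\label{eq:plant}
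\dot x=Ax+B_1w+B_2u,\qquad z=C_1x+D_{11}w+D_{12}u,\qquad y=C_2x+D_{21}w,
\end{equation}
with $x\in\R^n$, $u\in\R^m$, $y\in\R^\ell$, $w\in\R^{n_w}$ and $z\in\R^{n_z}$. The eight matrices are collected in $\theta$.

\begin{assumption}\label{as:rank}
$[C_1\ \ D_{12}]$ has full column rank and $[B_1;D_{21}]$ has full row rank.
\end{assumption}

In words, the weight on $(x,u)$ is positive definite, and the disturbance enters every state and every measurement. We fix dimensions with $n_z\ge n+m$ and $n_w\ge n+\ell$. The plants satisfying Assumption~\ref{as:rank} then form an open set $\cP$ of full measure.

A controller of order $q\ge0$ is
\[
\dot\xi=A_\mK\xi+B_\mK y,\qquad u=C_\mK\xi+D_\mK y,\qquad
\mK=\begin{bmatrix}D_\mK&C_\mK\\B_\mK&A_\mK\end{bmatrix}\in\R^{(m+q)\times(\ell+q)}.
\]
It is \emph{minimal} if it is controllable and observable. Let $\cC_q$ be the set of internally stabilizing controllers of order $q$, and let $\mathbf T_\mK$ be the closed-loop transfer matrix from $w$ to $z$. We define
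\[
J_q(\mK)=\|\mathbf T_\mK\|_\infty,\qquad J^\star=\inf_{q\ge0}\ \inf_{\mK\in\cC_q}J_q(\mK),
\]
and display the dependence on $\theta$ only when needed. A local minimizer of $J_q$ is \emph{spurious} if its cost exceeds $J^\star$. For $\lambda<0$, the controller $\mK\oplus\lambda=\diag(\mK,\lambda)$ has one more state and the same cost.

\subsection{The bounded real inequality}
Let $\gamma_0(\theta)$ be the larger of the norms of $D_{11}$ on $\ker D_{21}$ and of $D_{11}^\tr$ on $\ker D_{12}^\tr$. Evaluating $\mathbf T_\mK$ at infinity gives $J^\star\ge\gamma_0$. For $\gamma>\gamma_0$, define a quadratic form $\Psi=\Psi(\theta,\gamma)$ in $\bs=[x;p;y;g]$ by
\begin{equation}\label{eq:Psi}
\begin{aligned}
\bs^\tr\Psi\bs=\max_{w,\zeta}\quad&2p^\tr(Ax+B_1w)+2\zeta^\tr(C_1x+D_{11}w)-\gamma|w|^2-\gamma|\zeta|^2\\
\text{subject to}\quad&C_2x+D_{21}w=y,\qquad B_2^\tr p+D_{12}^\tr\zeta=g.
\end{aligned}
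\end{equation}
The objective is strictly concave on the feasible set. Given $\mK$ and a symmetric matrix $P$ of size $n+q$, put
\[
\chi=[x;\xi],\qquad[p;\eta]=P\chi,\qquad Y=[y;\xi],\qquad G=[g;\eta],
\]
and let $M=M(\theta,\mK,P,\gamma)$ be the following quadratic form in $(x,\xi,y,g)$:
\begin{equation}\label{eq:M}
\bs^\tr\Psi\bs+2G^\tr\mK Y.
\end{equation}
Without the maximization in \eqref{eq:Psi}, this is the form in $(\chi,w,\zeta)$ of the usual closed-loop bounded real matrix. The bounded real lemma (see \cite[Section 2.7.3]{lmi} and \cite{tz}) therefore reads as follows.

\begin{lemma}\label{lem:brl}
Let $\gamma>\gamma_0$. We have $\mK\in\cC_q$ and $J_q(\mK)<\gamma$ if and only if $M\prec0$ for some $P\succ0$. If $\mK\in\cC_q$ is minimal and $J_q(\mK)\le\gamma$, then $M\preceq0$ for some $P\succ0$.
\end{lemma}

The second statement needs a minimal closed-loop realization. By Assumption~\ref{as:rank} and the eigenvector test, any uncontrollable or unobservable closed-loop mode is one of $\mK$, so this holds. The next lemma is proved in Appendix~\ref{app:Psi}.

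\begin{lemma}\label{lem:Psi}
Let $\theta\in\cP$ and $\gamma>\gamma_0$.
\begin{enumerate}
\item For fixed $\gamma$, the map $\theta\mapsto\Psi$ is a submersion into the symmetric matrices.
\item The derivative $\partial_\gamma\Psi$ and the diagonal blocks $\Psi_{yy}$, $\Psi_{gg}$ are negative definite.
\item The form $\Psi$ is convex along all directions $[0;\Delta;0;B_2^\tr\Delta]$ and $[\Delta;0;C_2\Delta;0]$.
\end{enumerate}
\end{lemma}

\section{Global Optimality of Local Minima}\label{sec:main}

\subsection{Main Results}

\begin{theorem}\label{th:main}
For Lebesgue almost every $\theta\in\cP$, the following statements hold for all $q$.
\begin{enumerate}
\item If $q\ge n$ and $\mK$ is a minimal local minimizer of $J_q$, then $J_q(\mK)=J^\star$.
\item If $\mK\in\cC_q$ is arbitrary, $\lambda<0$, and $\mK\oplus\lambda$ is a local minimizer of $J_{q+1}$, then $J_q(\mK)=J^\star$.
\end{enumerate}
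For each fixed $q$, the exceptional plants lie in a semialgebraic set of dimension less than $\dim\cP$.
\end{theorem}

\begin{corollary}\label{cor:freq}
For almost every $\theta\in\cP$ and every $q\ge n$, each local minimizer of $\|\cdot\|_\infty$ over the subset $\{\mathbf T_\mK\mid\mK\in\cC_q\}$ of $\Hinf$ has norm $J^\star$.
\end{corollary}
\begin{proof}
Let $\mK$ be a minimal realization of the controller. The map from controller matrices to $\mathbf T_\mK$ is continuous. If $\mK$ has order $q$, it is therefore a local minimizer of $J_q$. Otherwise $\mK\oplus(-1)$ has order at most $q$ and is a local minimizer at its order. Theorem~\ref{th:main} applies in both cases.
\end{proof}

Thus, for a generic plant, a spurious local minimizer of $J_n$ must have hidden modes, and replacing them by decoupled ones, which does not change the transfer matrix, restores a descent direction.

The proof of Theorem~\ref{th:main} occupies the rest of this section. We attach to a local minimizer a symmetric matrix $S$ such that $S\succeq0$ implies global optimality (Section~\ref{sub:lift}). For a generic plant, a spurious minimizer belongs to a smooth family of minimizers of nearby plants (Section~\ref{sub:family}). This gives a second-order condition in the plant and the controller jointly (Section~\ref{sub:second}), and two test directions then force $S\succeq0$ (Sections~\ref{sub:tests} and~\ref{sub:proof}).

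\subsection{Lifted Stationary Points}\label{sub:lift}

In part 2) of the theorem we may assume that $\mK$ is minimal. Indeed, in Kalman canonical form $\mK\oplus\lambda$ is block triangular with middle block $\mK_0\oplus\lambda$, where $\mK_0$ is minimal. When only this block is perturbed, it continues to determine the transfer matrix. Hence $\mK_0\oplus\lambda$ is a local minimizer too.

We now fix $q$ and one of the following two meanings of the word \emph{admissible}:
\begin{enumerate}[label=(\Roman*)]
\item $q\ge n$, $\mK$ is minimal, and $P\succ0$;
\item $\mK=\mK_0\oplus\lambda$ with $\mK_0$ minimal and $\lambda<0$, and $P=\diag(P_0,1)\succ0$.
\end{enumerate}
Let $\cS$ be the semialgebraic set of tuples $(\theta,\mK,P,\gamma,Z)$ such that $\theta\in\cP$, $\mK\in\cC_q$, the pair $(\mK,P)$ is admissible, $\gamma>\gamma_0(\theta)$, and
\[
M\preceq0,\qquad 0\ne Z\succeq0,\qquad MZ=0,\qquad\nabla_\mK\ip ZM=0,\qquad\nabla_P\ip ZM=0.
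\]
The gradients are taken with respect to all entries of $\mK$ and $P$.

\begin{lemma}\label{lem:kkt}
Every admissible spurious local minimizer $\mK$ extends to a point of $\cS$ with $\gamma=J_q(\mK)$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:brl} gives an admissible $P$ with $M\preceq0$, and shows that $M$ is singular. No variation $(\delta\mK,\delta P)$ makes $\delta M$ negative definite on $\ker M$, because a short step would then give $M\prec0$ and a smaller cost. Separating these variations from the negative definite forms on $\ker M$ gives $Z$.
\end{proof}

At a point of $\cS$, write $Z=RR^\tr$, where $R=[x;\xi;y;g]$ has $N$ independent columns. From now on $x,\xi,y,g,p,\eta,\chi,\bs,Y,G$ denote the corresponding matrices with $N$ columns. Define
\begin{equation}\label{eq:signals}
[u;\dot\xi]=\mK Y,\qquad[h;-\dot\eta]=\mK^\tr G,\qquad\dot x=(\Psi\bs)_p,\qquad\dot\chi=[\dot x;\dot\xi],
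\end{equation}
where $(\cdot)_p$ is the block row indexed by $p$. The dots are only notation. They recall that the columns describe worst-case trajectories. Differentiating \eqref{eq:M} shows that $MR=0$ holds if and only if, for some $\dot p$,
\begin{equation}\label{eq:kernel}
\Psi\bs=[-\dot p;\dot x;-h;-u],\qquad[\dot p;\dot\eta]=P\dot\chi.
\end{equation}
For any $R$ and any symmetric $H$, varying only $\mK$ and $P$ gives
\begin{equation}\label{eq:grad}
\ip{RHR^\tr}{\delta M}=2\ip{\delta\mK}{GHY^\tr}+\ip{\delta P}{\chi H\dot\chi^\tr+\dot\chi H\chi^\tr}.
\end{equation}
The two gradient conditions in the definition of $\cS$ are therefore
\begin{equation}\label{eq:stat}
GY^\tr=0,\qquad\chi\dot\chi^\tr+\dot\chi\chi^\tr=0.
\end{equation}

We introduce the subspaces
\[
\cY=\row Y,\qquad\cG=\row G,\qquad\cD=\row\chi,\qquad\cW=\row[\chi\ \ \dot\chi]\subseteq\R^N\times\R^N.
\]
On $\R^N\times\R^N$ we use the nondegenerate pairing $\ip\alpha{\dot\beta}+\ip{\dot\alpha}\beta$ between $(\alpha,\dot\alpha)$ and $(\beta,\dot\beta)$, and denote its orthogonal complements by $\sharp$. The following facts will be used throughout.
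\begin{enumerate}[label=(F\arabic*)]
\item $\cY\perp\cG$. The rows of $u,\dot\xi$ lie in $\cY$, and those of $h,\dot\eta$ lie in $\cG$.
\item $\cW\subseteq\cW^\sharp$, and $\cW$ contains the rows of $[\xi\ \ \dot\xi]$ and $[\eta\ \ \dot\eta]$.
\item $\cD+\row y=\cD+\row g=\R^N$.
\end{enumerate}
The first two follow from \eqref{eq:signals}--\eqref{eq:stat}. For (F3), take a combination of the columns of $R$ with $\chi=0$ and $y=0$. It has $p=0$ and $u=0$, so $\Psi_{gg}g=0$ by \eqref{eq:kernel}, and the combination vanishes. The other identity follows in the same way from $\Psi_{yy}\prec0$.

\begin{proposition}\label{prop:dual}
At a point of $\cS$, the matrix
\[
S=xE_\cG\dot x^\tr+\dot xE_\cG x^\tr
\]
satisfies $P_{21}S=0$. If $S\succeq0$, then $J^\star\ge\gamma$.
\end{proposition}
\begin{proof}
By (F1), $P_{21}xE_\cG=\eta$ and $P_{21}\dot xE_\cG=\dot\eta$. Thus $P_{21}S=\eta\dot x^\tr+\dot\eta x^\tr=0$ by (F2).

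Suppose that $S\succeq0$ and $J^\star<\gamma$. Then $M^*\prec0$ for some controller $\mK^*$, of any order, and some $P^*\succ0$. Put $\Sigma=(P^{-1})_{11}$ and $\Sigma^*=(P^{*-1})_{11}$. After rotating the columns of $R$, each coordinate vector of $\R^N$ lies in $\cG$ or in $\cG^\perp$. In the next two paragraphs the letters refer to one column.

A column belonging to $\cG$ has $\xi=0$, $y=0$, $u=0$ and $\bs^\tr\Psi\bs=0$. Evaluate $M^*$ at the nonzero vector $(x,0,0,g+B_2^\tr\Delta)$, where $\Delta=(P^*_{11}-P_{11})x$. Part 3) of Lemma~\ref{lem:Psi} and \eqref{eq:kernel} give $2\dot x^\tr(P_{11}^*-P_{11})x<0$.

A column belonging to $\cG^\perp$ has $\eta=\dot\eta=0$, $g=0$, $h=0$ and $\bs^\tr\Psi\bs=0$. Hence $x=\Sigma p$ and $\dot x=\Sigma\dot p$. Evaluate $M^*$ at the nonzero vector $(P^{*-1}[p;0],\,y+C_2\Delta,\,0)$, where $\Delta=(\Sigma^*-\Sigma)p$. In the same way we get $-2\dot p^\tr(\Sigma^*-\Sigma)p<0$.

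By \eqref{eq:stat}, the sum of $x\dot x^\tr+\dot xx^\tr$ over the second group of columns is $-S$. Adding all the inequalities gives
\[
\ip S{P_{11}^*-P_{11}+\Sigma^{-1}(\Sigma^*-\Sigma)\Sigma^{-1}}<0.
\]
Since $P_{11}-\Sigma^{-1}=P_{12}P_{22}^{-1}P_{21}$, we have $\ip S{P_{11}}=\ip S{\Sigma^{-1}}$. Also $P_{11}^*\succeq\Sigma^{*-1}$. The left side is therefore at least $\ip S{(\Sigma^{*-1}-\Sigma^{-1})\Sigma^*(\Sigma^{*-1}-\Sigma^{-1})}\ge0$, a contradiction.
\end{proof}

If $P_{12}$ has rank $n$, then $S=0$, which is the non-degenerate situation of \cite{tz}.

\subsection{A Smooth Family of Local Minimizers}\label{sub:family}

Genericity enters only through the next proposition, whose proof is in Appendix~\ref{app:generic}.

\begin{proposition}\label{prop:generic}
There is a semialgebraic set $\mathcal N\subset\cP$ of lower dimension with the following property. If a plant outside $\mathcal N$ has an admissible spurious local minimizer, then there are a nonempty, relatively open set $\cS^\circ\subseteq\cS$ and a smooth function $\nu$ such that at every point of $\cS^\circ$:
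\begin{enumerate}
\item $\gamma=\nu(\theta)>J^\star(\theta)$;
\item $J_q(\mK';\theta')\ge\nu(\theta')$ for all $(\theta',\mK')$ near $(\theta,\mK)$, where $\mK'$ need not be admissible;
\item there is a smooth local section $\theta'\mapsto(\theta',\mK(\theta'),P(\theta'),\nu(\theta'),Z(\theta'))\in\cS^\circ$ through the point, along which $\rank P_{12}$ is constant.
\end{enumerate}
\end{proposition}

We will show that no such $\cS^\circ$ exists. Assume that it does, and fix one of its points. Since $\cS^\circ$ is open in $\cS$, we may move this point by any small deformation that stays in $\cS$. Let
\[
\cY'=\cY\ominus\row\xi,\qquad\cG'=\cG\ominus\row\eta,\qquad\cY_0=\cY'\cap\cD,\qquad\cG_0=\cG'\cap\cD.
\]
Transposing the plant and the controller and inverting $P$ exchanges $(x,\xi,y)$ with $(p,\eta,g)$. It preserves $M$, the cost and $\rank P_{12}$, so the conclusions of Proposition~\ref{prop:generic} carry over to the transposed plants. We may therefore assume
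\begin{equation}\label{eq:wlog}
\dim\cY_0\ge\dim\cG_0.
\end{equation}
After a similarity transformation of the minimal part of the controller, we may also assume
\[
P_{22}=I,\qquad P_{12}=[\Pi\ \ 0],\qquad\Pi\text{ has full column rank}.
\]
Partition $\xi=[\xi_1;\xi_2]$ accordingly, as well as $\eta$, the blocks $A_{ij}$ of $A_\mK$, and the blocks $B_{\mK,i}$, $C_{\mK,i}$. In case (II), the appended state belongs to $\xi_2$. Since $\eta_2=\xi_2$ and $\dot\eta_2=\dot\xi_2$, fact (F1) gives
\begin{equation}\label{eq:zero}
\xi_2=\eta_2=\dot\xi_2=\dot\eta_2=0.
\end{equation}
The linear map $(x,\xi,y,g)\mapsto\bs$ is injective on the subspace $\{\xi_2=0\}$. In particular, the matrix $\bs$ has full column rank.

\begin{lemma}\label{lem:realize}
Keep $\gamma$ fixed and change $\mK$, $P$, $R$ and a free matrix $\dot x$ slightly. Define $u,\dot\xi,h,\dot\eta$ by \eqref{eq:signals}, and suppose that
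\begin{equation}\label{eq:link}
\dot\eta=P_{21}\dot x+P_{22}\dot\xi.
\end{equation}
Then there is a nearby plant for which $MR=0$ and $(\Psi\bs)_p=\dot x$. The same statement holds for first-order variations.
\end{lemma}
\begin{proof}
Put $\dot p=P_{11}\dot x+P_{12}\dot\xi$ and $T=[-\dot p;\dot x;-h;-u]$. The symmetry of $P$ gives $x^\tr\dot p+\xi^\tr\dot\eta=p^\tr\dot x+\eta^\tr\dot\xi$. Hence
\[
\bs^\tr T=\xi^\tr\dot\eta-\eta^\tr\dot\xi-y^\tr h-g^\tr u=-G^\tr\mK Y-Y^\tr\mK^\tr G
\]
is symmetric. Let $\Psi_0$ be the original form and $F=T-\Psi_0\bs$. The matrix
\[
\Psi=\Psi_0+F\bs^++(F\bs^+)^\tr-\bs^{+\tr}F^\tr\bs\,\bs^+
\]
is symmetric, close to $\Psi_0$, and satisfies $\Psi\bs=T$, so \eqref{eq:kernel} holds. By Lemma~\ref{lem:Psi}, it comes from a nearby plant. For first-order variations, $F$ vanishes at the base point and $\bs^\tr\delta F$ is symmetric, so the linearized formula applies.
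\end{proof}

We now make two deformations. Both leave $P$, $\gamma$ and $R$ unchanged.

First, replace $A_{22}$ by $A_{22}-\varepsilon I$, and subtract from $\Psi$ the projector onto $(\range\bs)^\perp$ times $\varepsilon$. The latter change is realized by a nearby plant. Both changes add to $M$ negative semidefinite terms that vanish on $\range R$, and they preserve the matrices in \eqref{eq:signals}. A null vector of the new $M$ has $\xi_2=0$ and is mapped into $\range\bs$. Thus we may assume
\begin{equation}\label{eq:strict}
\ker M=\range R.
\end{equation}
From now on, any small change that preserves $MR=0$ also preserves $M\preceq0$ and \eqref{eq:strict}.

Second, take a small matrix $\Xi=E_{\cY'}\Xi E_{\cG'}$ and replace $\dot x$ by $\dot x+x(\Xi-\Xi^\tr)$. Both $\xi$ and $\eta$ annihilate $\Xi-\Xi^\tr$. Hence $\dot\chi$ changes by $\chi(\Xi-\Xi^\tr)$, and \eqref{eq:stat} and \eqref{eq:link} are preserved. By Lemma~\ref{lem:realize}, we remain in $\cS$. Let $\alpha_1,\alpha_2,\dots$ be a basis of $\cY_0$, and choose $\dot\alpha_i$ with $(\alpha_i,\dot\alpha_i)\in\cW$. The deformation adds to the $\dot\alpha_i$ the vectors $\alpha_i\Xi$, which are arbitrary small elements of $\cG'$. By \eqref{eq:wlog}, a generic $\Xi$ ensures that
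\begin{enumerate}[label=(G\arabic*)]
\item no nonzero vector of $\cG_0$ is orthogonal to all the $\dot\alpha_i$;
\item if $\cY_0\ne0$ and $\cG'\ne0$, then $\dot\alpha_1\notin\cG^\perp$.
\end{enumerate}

\subsection{A Second-Order Condition}\label{sub:second}

\begin{lemma}\label{lem:second}
At a point of $\cS^\circ$ with the normalization above and with \eqref{eq:strict}, the following hold.
\begin{enumerate}
\item A symmetric $H$ with $GHY^\tr=0$ and $\chi H\dot\chi^\tr+\dot\chi H\chi^\tr=0$ is a multiple of $I$.
\item Let $(\delta\mK,\delta P,\delta R,\delta\dot x)$ preserve \eqref{eq:link} and $GY^\tr=0$ to first order. Suppose that $\delta(\chi\dot\chi^\tr+\dot\chi\chi^\tr)$ vanishes except for its $(x,\xi_2)$ block $\varrho$ and the transposed block, and that $\Pi^\tr\varrho=0$. Let $U$ be the $(x,\xi_2)$ block of $\delta P$. Then $\ip U\varrho\ge0$, with equality only if $\varrho=0$.
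\end{enumerate}
\end{lemma}
\begin{proof}
Write $\mu=(\theta,\mK,P)$ and $\cM(\mu)=M(\theta,\mK,P,\nu(\theta))$. By Proposition~\ref{prop:generic} and Lemma~\ref{lem:brl}, $\cM$ is not negative definite at any $\mu$ near the base point. Complete $R$ to a basis $[R\ \ R_\perp]$, and set
\[
R(\mu)=R-R_\perp(R_\perp^\tr\cM R_\perp)^{-1}R_\perp^\tr\cM R,\qquad\Phi(\mu)=R(\mu)^\tr\cM R(\mu),\qquad f=\trace\Phi.
\]
The Schur complement $\Phi$ vanishes at the base point, is never negative definite nearby, and satisfies $\Phi\preceq0$ along the section. Its derivative is $R(\mu)^\tr D\cM[d]R(\mu)$, which we denote by $L(d)$ at the base point.

\emph{First order.} Every direction $d$ is the sum of a tangent $d_s$ to the section and a direction with $\delta\theta=0$. We have $L(d_s)=0$, because $\Phi\preceq0$ along the section. Together with \eqref{eq:grad}, this shows that any $H$ as in part 1) is orthogonal to the range of $L$. In particular $\trace L\equiv0$.

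Write $L(d)=L_0(d)+D\nu[\delta\theta]\,\bs^\tr(\partial_\gamma\Psi)\bs$, where $L_0$ is the derivative at fixed $\gamma$. Since $\partial_\gamma\Psi\prec0$,
\begin{equation}\label{eq:level}
\trace L_0(d)=0\quad\Longrightarrow\quad D\nu[\delta\theta]=0\ \text{ and }\ L(d)=L_0(d).
\end{equation}
The map $L_0$ is onto, by Lemma~\ref{lem:Psi} and the full column rank of $\bs$. So the range of $L$ is the space of traceless symmetric matrices, which proves part 1).

\emph{Second order.} The traceless part of $\Phi$ is a submersion. Its zero set is a manifold with tangent space $\ker L$, on which $\Phi=(f/N)I$ and hence $f\ge0$. Since $Df=0$ at the base point, the Hessian $\cQ$ of $f$ is positive semidefinite on $\ker L$. Along the section $f\le0$, so $\cQ(d_s,d_s)=0$. Therefore $\cQ(d_s,\cdot)=0$ on $\ker L$.

Take a variation as in part 2). Lemma~\ref{lem:realize} supplies $\delta\theta$ such that $\delta(MR)=0$ at fixed $\gamma$. Then $d=(\delta\theta,\delta\mK,\delta P)$ has $L_0(d)=0$, and \eqref{eq:level} gives
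\[
d\in\ker L,\qquad D\cM[d]R+\cM\,\delta R=0.
\]
The derivative of $R(\mu)$ along $d$ solves the same equation, so by \eqref{eq:strict} it differs from $\delta R$ by a matrix of the form $RF$. For $d'\in\ker L$, it follows that $\cQ(d,d')$ is the derivative of $\trace(R^\tr D\cM[d']R)$ along $(d,\delta R)$, because $RF$ contributes $2\ip F{L(d')}=0$. If $d'=(0,\delta\mK',\delta P')\in\ker L$, then \eqref{eq:grad} and the hypotheses give
\begin{equation}\label{eq:pair}
\cQ(d,d')=2\ip{U'}\varrho,
\end{equation}
where $U'$ is the $(x,\xi_2)$ block of $\delta P'$.

Let $d_s$ be the tangent to the section with the same $\delta\theta$ as $d$. Since $\rank P_{12}$ is constant along the section, the variation of $P_{12}$ maps $\ker P_{12}$ into $\range\Pi$. The corresponding block $U_s$ thus satisfies $\ip{U_s}\varrho=0$. Consequently
\[
0\le\cQ(d,d)=\cQ(d,d-d_s)=2\ip U\varrho.
\]
If equality holds, then $\cQ(d,\cdot)=0$ on $\ker L$. The direction $d'$ that changes only the $(x,\xi_2)$ block of $P$ and its transpose, with $U'=\varrho$, lies in $\ker L$ by \eqref{eq:zero}. Then \eqref{eq:pair} gives $\varrho=0$.
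\end{proof}

\subsection{Two Test Directions}\label{sub:tests}

In this subsection we assume that the block $\xi_2$ has positive dimension.

\begin{lemma}\label{lem:test1}
If $\cY+\cG=\R^N$, then $S\succeq0$.
\end{lemma}
\begin{proof}
Let $U$ be arbitrary, and let it be the only nonzero block of $\delta P$, apart from its transpose. Set $\delta x=\delta\dot x=0$, $\delta y=0$, $\delta g=0$ and $\delta\xi=[0;-U^\tr xE_\cY]$. Then $\delta\eta=[0;U^\tr xE_\cG]$, so $GY^\tr=0$ is preserved. We want
\[
\delta\dot\xi=[0;-U^\tr\dot xE_\cY],\qquad\delta\dot\eta=[0;U^\tr\dot xE_\cG],
\]
which preserves \eqref{eq:link}. For this it suffices to solve $\delta\mK\,Y=\varphi$ and $\delta\mK^\tr G=\psi$, where
\[
\varphi=[0;\delta\dot\xi]-\mK\,\delta Y,\qquad\psi=[0;-\delta\dot\eta]-\mK^\tr\delta G.
\]
The rows of $\varphi$ lie in $\cY$ and those of $\psi$ lie in $\cG$. By \eqref{eq:zero},
\[
G^\tr\varphi=\eta^\tr\delta\dot\xi+\dot\eta^\tr\delta\xi=0,\qquad\psi^\tr Y=-\delta\dot\eta^\tr\xi-\delta\eta^\tr\dot\xi=0.
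\]
Hence $\delta\mK=\varphi Y^++(\psi G^+)^\tr$ is a solution.

The matrix $\chi\,\delta\dot\chi^\tr+\dot\chi\,\delta\chi^\tr$ is nonzero only in its $\xi_2$ columns, where it equals $-(\chi E_\cY\dot x^\tr+\dot\chi E_\cY x^\tr)U$. By (F1) and \eqref{eq:stat}, its $\xi$ rows vanish and its $x$ rows are $\varrho=SU$. We have $\Pi^\tr\varrho=0$ by Proposition~\ref{prop:dual}. Lemma~\ref{lem:second} gives $\trace(U^\tr SU)\ge0$.
\end{proof}

The second direction is where the minimality of the controller is used again.

\begin{lemma}\label{lem:test2}
If $(\beta,\dot\beta)\in\cW$ and $\beta\in\cY$, then $\dot\beta\in\cG^\perp$.
\end{lemma}
\begin{proof}
Suppose that $\dot\beta E_\cG\ne0$. After subtracting a combination of the rows of $[\xi\ \ \dot\xi]$, we may assume $\beta\in\row y$. Put $\cH=\cG^\perp\ominus\row y$. We will construct a variation with $\ip U\varrho=0$ and $\varrho\ne0$.

\emph{Step 1: two linear maps.} We claim that there are linear maps
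\[
\sigma_1:\cH\to\cW^\sharp\cap(\cG^\perp\times\cG^\perp),\qquad\sigma_2:\cH\to\cW\cap(\cG^\perp\times\R^N)
\]
such that the first component of $\sigma_i(a)$ equals $a$ modulo $\row y$. For $\sigma_2$ this follows from (F3).

For $\sigma_1$, let $\phi\in\cH$ be orthogonal to the first components of all elements of the target space. We must show that $\phi=0$. The target contains the rows of $[\xi\ \ \dot\xi]$, so $\phi\perp\cY$. The target equals $(\cW+\cG\times\cG)^\sharp$, so $(0,\phi)\in\cW+\cG\times\cG$. Thus there is $(\alpha,\dot\alpha)\in\cW$ with $\alpha\in\cG$ and $\dot\alpha-\phi\in\cG$. After subtracting a combination of the rows of $[\eta\ \ \dot\eta]$, we have $\alpha\in\cG_0$. Since $\dot\alpha\perp\cY$, fact (F2) gives $\ip\alpha{\dot\alpha_i}=-\ip{\dot\alpha}{\alpha_i}=0$, so $\alpha=0$ by (G1). Now (F2) gives $\dot\alpha\perp\cD$, and (F3) gives $\dot\alpha=0$. Hence $\phi\in\cG\cap\cH=0$, as claimed.

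Let $a\Omega_i$ be the projection onto $\cH$ of the second component of $\sigma_i(a)$. We apply these maps to matrices row by row.

\emph{Step 2: a linear system.} Fix a nonzero column vector $\kappa$ of the dimension of $\xi_2$. We seek matrices $a_1,a_2,\delta y$ with rows in $\cH$ such that
\begin{align}
a_1\Omega_1&=A_{11}a_1+A_{12}a_2+B_{\mK,1}\,\delta y,\label{eq:sys1}\\
a_2\Omega_2+\kappa\dot\beta E_\cH&=A_{21}a_1+A_{22}a_2+B_{\mK,2}\,\delta y,\label{eq:sys2}
\end{align}
and such that $\rho\ne0$, where
\begin{equation}\label{eq:rho}
(b,\dot b)=\sigma_2(a_2)+\kappa(\beta,\dot\beta),\qquad\rho=-\dot bE_\cG.
\end{equation}
To find them we deform $\mK$ once more. For small $\Lambda$ and $\varepsilon$, add
\[
[C_{\mK,2};A_{12};0]\ \Lambda\ [B_{\mK,2}\ \ A_{21}\ \ 0]
\]
to $\mK$, and subtract $\varepsilon I$ from $A_{22}$. By \eqref{eq:zero}, these changes preserve $\mK Y$ and $\mK^\tr G$. They also preserve admissibility, so we stay in $\cS^\circ$, and $\cW,\sigma_i,\Omega_i$ do not change.

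Let $\omega\in\mathbb C$ be an eigenvalue of $\Omega_1$. Choose a small $\varepsilon'$ such that $A_{22}'=A_{22}-\varepsilon'I$ does not have the eigenvalue $\omega$, and the minimal part of the controller with $A_{22}'$ in place of $A_{22}$ is still controllable. For that controller, $[\omega I-A_\mK\ \ B_\mK]$ has full row rank. By a Schur complement, so does
\[
[\,\omega I-A_{11}-A_{12}\Lambda A_{21}\quad B_{\mK,1}+A_{12}\Lambda B_{\mK,2}\,]
\]
at $\Lambda=(\omega I-A_{22}')^{-1}$. This matrix is polynomial in $\Lambda$, so it has full row rank for generic real $\Lambda$. We may thus choose a small $\Lambda$ such that, after the deformation, $(A_{11},B_{\mK,1})$ is controllable at every eigenvalue of $\Omega_1$.

The map $(a_1,\delta y)\mapsto a_1\Omega_1-A_{11}a_1-B_{\mK,1}\delta y$ is then onto. Indeed, a nonzero $F$ orthogonal to its range would satisfy $F\Omega_1^\tr=A_{11}^\tr F$ and $B_{\mK,1}^\tr F=0$, and $\range F$ would contain an uncontrollable mode at an eigenvalue of $\Omega_1$. So \eqref{eq:sys1} can be solved for $(a_1,\delta y)$ linearly in $a_2$. Equation \eqref{eq:sys2} becomes
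\[
(\mathcal T+\varepsilon I)a_2=-\kappa\dot\beta E_\cH
\]
for a linear operator $\mathcal T$ that does not depend on $\varepsilon$. Its solution is rational in $\varepsilon$ and tends to zero as $\varepsilon\to\infty$. Hence $\rho$ is rational in $\varepsilon$, with limit $-\kappa\dot\beta E_\cG\ne0$. We choose a small $\varepsilon$ at which $\rho$ is defined and nonzero.

\emph{Step 3: the variation.} Keep $\delta y$ from Step 2, let $\delta g=0$, and set
\[
(\delta\xi_1,\delta\dot\xi_1)=\sigma_1(a_1),\qquad(\delta\xi_2,\delta\dot\xi_2)=(b,\dot b+\rho),\qquad(\delta x,\delta\dot x)=-\Pi^{+\tr}(\delta\xi_1,\delta\dot\xi_1).
\]
The rows of $(b,\dot b)$ lie in $\cW$, so
\[
(b,\dot b)=-U^\tr(x,\dot x)-U_1^\tr(\xi_1,\dot\xi_1)
\]
for some $U,U_1$. Let these be the $(x,\xi_2)$ and $(\xi_1,\xi_2)$ blocks of $\delta P$, and let all other blocks, apart from the transposes, be zero. Using \eqref{eq:zero}, we get $\delta\eta=0$, and \eqref{eq:link} is preserved provided that $\delta\dot\eta=[0;\rho]$.

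It remains to choose $\delta\mK$. The rows of $\delta\xi$, $\delta\dot\xi$ and $\delta y$ lie in $\cG^\perp$. By \eqref{eq:sys1} and \eqref{eq:sys2}, the rows of $\delta\dot\xi-A_\mK\delta\xi-B_\mK\delta y$ lie in $\row y$. A choice of $\delta B_\mK$ therefore produces $\delta\dot\xi$, and it does not affect $\dot\eta$. The rows of $\rho$ lie in $\cG$, so a change in the $\xi_2$ columns of $\mK$ produces $\delta\dot\eta=[0;\rho]$. This does not affect $\dot\xi$, because $\xi_2=0$.

We now check the hypotheses of Lemma~\ref{lem:second}. The relation $GY^\tr=0$ is preserved, since $\delta G=0$ and the rows of $\delta Y$ lie in $\cG^\perp$. In $\delta\chi\,\dot\chi^\tr+\delta\dot\chi\,\chi^\tr$, the $x$ and $\xi_1$ rows vanish because $\sigma_1$ maps into $\cW^\sharp$. The $\xi_2$ rows equal $\rho\chi^\tr=[\rho x^\tr\ \ 0]$. Thus $\varrho=x\rho^\tr$. By (F1) and (F2),
\[
\Pi^\tr\varrho=\eta_1\rho^\tr=-\eta_1\dot b^\tr=\dot\eta_1b^\tr=0,\qquad\ip U\varrho=-\ip{b+U_1^\tr\xi_1}\rho=0.
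\]
Lemma~\ref{lem:second} gives $x\rho^\tr=0$. Since also $Y\rho^\tr=0$, fact (F3) gives $\rho=0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}\label{sub:proof}

We show that $S\succeq0$ at the point prepared in Section~\ref{sub:family}. By Proposition~\ref{prop:dual}, this contradicts $\gamma>J^\star$.

If the block $\xi_2$ is absent, we are in case (I) and $\rank P_{21}=q\ge n$. Then $P_{21}S=0$ gives $S=0$. So assume that $\xi_2$ is present.

Suppose first that $\cG=\row\eta$. Then $E_\cG=\eta^\tr\Gamma\eta$ with $\Gamma=(\eta\eta^\tr)^+$. By (F2), $\eta\dot x^\tr=-\dot\eta x^\tr$ and $\dot\eta\eta^\tr$ is skew-symmetric. Since $\dot\eta=\dot\eta E_\cG$,
\[
xE_\cG\dot x^\tr=-x\eta^\tr\Gamma(\dot\eta\eta^\tr)\Gamma\eta x^\tr
\]
is skew-symmetric, and $S=0$.

Suppose now that $\cG'\ne0$. Lemma~\ref{lem:test2} and (G2) give $\cY_0=0$, and then $\cG_0=0$ by \eqref{eq:wlog}. Moreover, if $(0,\dot\beta)\in\cW$, then $\dot\beta\perp\cG$ by Lemma~\ref{lem:test2} and $\dot\beta\perp\cD$ by (F2), so $\dot\beta=0$ by (F3). Thus $\cW$ is a graph over $\cD$. Put
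\[
k_1=\rank\xi,\qquad k_2=\rank\eta,\qquad e=N-\dim\cD,\qquad c=N-\dim(\cY+\cG).
\]
Since $\cD\cap\cY=\row\xi$ and $\cD\cap\cG=\row\eta$, fact (F3) gives
\[
\dim\cY=k_1+e,\qquad\dim\cG=k_2+e,\qquad N=k_1+k_2+2e+c,\qquad e=\dim\cG'\ge1.
\]

We count the solutions $H$ in part 1) of Lemma~\ref{lem:second}. The equation $GHY^\tr=0$ imposes $(k_1+e)(k_2+e)$ linear conditions. The second equation says that a symmetric bilinear form vanishes on $\cW$, which has dimension $N-e$. Its values between the independent subspaces $\row[\xi\ \ \dot\xi]$ and $\row[\eta\ \ \dot\eta]$ already vanish by the first equation, so $k_1k_2$ of these conditions are redundant. The solution space therefore has dimension at least
\[
\frac{N(N+1)}2-(k_1+e)(k_2+e)-\frac{(N-e)(N-e+1)}2+k_1k_2=ec+\frac{e(e+1)}2.
\]
By Lemma~\ref{lem:second} this is at most one, so $c=0$. Lemma~\ref{lem:test1} now gives $S\succeq0$.

Hence $\cS^\circ$ cannot exist, and no plant outside $\mathcal N$ has an admissible spurious local minimizer. The theorem at a fixed order involves finitely many sets $\mathcal N$, and the union over all orders has measure zero. \qed

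\section{Sharpness of the Optimality Theorem}\label{sec:sharp}

\subsection{Non-minimal Local Minimizers on an Open Set of Plants}

One might hope that the exceptional set in Theorem~\ref{th:main} could be enlarged so as to cover all realizations. The next result rules this out.

\begin{theorem}\label{th:open}
Let $(n,m,\ell,n_w,n_z)=(2,2,1,3,4)$. For every $q\ge2$ and $c>1$, there is a nonempty open subset of $\cP$ on which $J_q$ has a local minimizer $\mK$ with $J_q(\mK)>c\,J^\star$.
\end{theorem}
\begin{proof}
In this section the letters denote ordinary signals again. For $\varepsilon,b>0$ and $w=[w_0;w_1]$, let $\theta_0$ be the plant
\[
\dot x=(A_0-\varepsilon I)x+\sqrt\varepsilon\,w_0+\diag(2,b)u,\quad y=2x_1+w_1,\quad z=[\sqrt\varepsilon\,x;u],\qquad A_0=\begin{bmatrix}2&-1\\1&0\end{bmatrix}.
\]
Let $\mK_0$ be a second-order controller that stabilizes $(A_0,e_2,2e_1^\tr)$. For small $\varepsilon$, the feedback $u=[0;\mK_0y/b]$ has cost $O(\sqrt\varepsilon+1/b)$. We fix $\varepsilon$ and $b$ so that this cost is below $1/(2c)$. It then suffices to find local minimizers of cost close to $1$ for all plants near $\theta_0$.

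\emph{Step 1: a static gain with constant worst-case gain over frequency.} Write $u=Dy+\tilde u$ and
\[
F=2x^\tr P\dot x+\gamma^{-1}|z|^2-\gamma|w|^2.
\]
At $\theta_0$, take $P=I$, $\gamma=1$ and the stabilizing gain $D=[-1;0]$. Expanding gives
\begin{equation}\label{eq:F}
F=-|w_0-\sqrt\varepsilon\,x|^2+2\tilde u^\tr g+|\tilde u|^2,\qquad g=[2x_1-y;\ bx_2].
\end{equation}
For $\tilde u=0$, the worst disturbance $w_0=\sqrt\varepsilon\,x$ yields $\dot x=A_0x-2e_1y$. Its sinusoidal solution with $y=1$ at $s=\mathrm i\omega$ has $x=-2[s;1]/(s-1)^2$. With $\tau=(1-s)/(1+s)$, the conjugate transpose of the corresponding $g$ is
\[
g^*=-\begin{bmatrix}\tau^2&\tfrac b2(1+\tau)^2\end{bmatrix}.
\]
Let $\Delta=[\Delta_1;\Delta_2]$, where $\Delta_1$ is a stable, proper, real rational function and $\Delta_2$ is a real constant. As a function of $\tau$, $g^*\Delta$ is analytic on the closed unit disc, and its first two Taylor coefficients $f_0,f_1$ satisfy $f_1=2f_0$. With $\tau=e^{\mathrm i\phi}$ we get
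\begin{equation}\label{eq:mean}
\int_0^{2\pi}\re(g^*\Delta)(1-\cos\phi)\,d\phi=\pi(2f_0-f_1)=0.
\end{equation}
If $\re(g^*\Delta)\le0$ at all frequencies, it therefore vanishes identically, and so does $g^*\Delta$. This gives $\Delta_2=0$ at $\tau=0$, and then $\Delta_1=0$. Thus
\begin{equation}\label{eq:sharp}
\sup_\omega\re(g^*\Delta)>0\qquad\text{whenever }\Delta\ne0.
\end{equation}

\emph{Step 2: nearby plants.} For $(\theta,P,D,\gamma)$ near these values, put $\tilde u=0$ and maximize $F$ over $w$ with $(x,y)$ fixed. This gives a linear maximizer $w(x,y)$ and a quadratic form $\bar F(x,y)$ in three variables, which vanishes at the base point. The equation $\bar F\equiv0$ consists of six equations in the six unknowns $(P,D,\gamma)$. Its linearization in these unknowns is
\[
2x^\tr\delta P\,\dot x+2g^\tr\delta D\,y-\delta\gamma\,(|z|^2+|w|^2)\equiv0.
\]
On the sinusoidal solutions the first term vanishes. Integrating as in \eqref{eq:mean} gives $\delta\gamma=0$, and then \eqref{eq:sharp} gives $\delta D=0$. What remains is $\delta Pe_1=0$ and $\delta PA_0+A_0^\tr\delta P=0$, which forces $\delta P=0$. By the implicit function theorem, $\bar F\equiv0$ has a continuous solution $(P,D,\gamma)(\theta)$ near $\theta_0$. The gain $D(\theta)$ is stabilizing and has cost $\gamma(\theta)$: the upper bound follows from $F\le0$, and it is attained by the sinusoidal solutions with $w=w(x,y)$.

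\emph{Step 3: hidden modes.} Choose a stable $q\times q$ matrix $A_\mK$ and a row vector $r$ with $(r,A_\mK)$ observable. Let $B_\mK=0$, $C_\mK=e_1r$ and $D_\mK=D(\theta)$. This controller has cost $\gamma(\theta)$. A nearby controller has transfer matrix $D(\theta)+\Delta$, where
\[
\Delta=\Delta_D+C'(sI-A')^{-1}B'
\]
is linear in the small quantity $t=(\Delta_D,B')$. Apply $w=w(x,y)$ and $\tilde u=\Delta y$, and take the sinusoidal solution with $y=1$. It exists because $A_0$ has no imaginary eigenvalue, and it is a trajectory of the perturbed closed loop. Uniformly in $\omega$, it satisfies
\begin{equation}\label{eq:lower}
\gamma^{-1}|z|^2-\gamma|w|^2=2\re(g_\theta^*\Delta)+O(|t|^2),
\end{equation}
where $g_\theta$ depends continuously on $\theta$, uniformly in $\omega$, and $g_{\theta_0}=g$.

At $(\theta,C',A')=(\theta_0,C_\mK,A_\mK)$, the entry $\Delta_2$ is constant, and $\Delta\ne0$ for $t\ne0$ by observability. By \eqref{eq:sharp} and compactness of the unit sphere, $\sup_\omega\re(g_\theta^*\Delta)\ge c_0|t|$ for some $c_0>0$, and this persists for all nearby $(\theta,C',A')$. By \eqref{eq:lower}, the cost exceeds $\gamma(\theta)$ for small $t\ne0$. It equals $\gamma(\theta)$ for $t=0$. Hence $\mK$ is a local minimizer.
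\end{proof}

\begin{remark}
The hidden states of this minimizer are connected to the first input only, and no stable dynamics in that channel can lower the cost. Setting $C_\mK=0$ leaves the transfer matrix unchanged. With $A_\mK$ diagonal, Theorem~\ref{th:main} shows that the resulting controller is no longer a local minimizer for almost every plant in the open set.
\end{remark}

\subsection{An Exceptional Plant}

\begin{example}[A minimal spurious local minimizer]\label{ex:null}
Choose a third-order realization with
\[
1+b^\tr(sI-A_0)^{-1}b=\frac{(s-1)^2(s+100)}{(s+1)^3}.
\]
The input and output vectors can be taken equal because the first Markov parameter, $95$, is positive. Take $\varepsilon$ so large that $Q=\varepsilon I+bb^\tr-A_0-A_0^\tr\succ0$ and $A_0-\varepsilon I-bb^\tr$ is stable. Consider
\[
\dot x=(A_0-\varepsilon I)x+\sqrt\varepsilon\,w_0+bu_1,\qquad y=[b^\tr x+w_1;\ w_2],\qquad z=[Q^{1/2}x;u_1;u_2].
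\]
The second input and output do not interact with the state. For the first loop with $u_1=-y_1+\tilde u$, identity \eqref{eq:F} holds with $g=b^\tr x-y_1$. On the worst-case sinusoids,
\[
g^*=-\frac{(s+1)^2(100-s)}{(1-s)^3}.
\]
Let $\mK$ be a minimal realization of $\diag(-1,(s+100)^{-3})$. It has order $n=3$ and cost $1$.

For a nearby controller, the $(1,1)$ entry is $-1+a(s)/d(s)$, where $a$ is a small polynomial of degree at most three and $d$ is close to $(s+100)^3$. The cost is at least that of the first loop closed with this entry. On $[-10,10]$, the argument of $g^*/(s+100)^3$ increases by $10\arctan10-8\arctan0.1>4\pi$. Each zero of $a\ne0$ changes the argument by at most $\pi$. The product $g^*a/(s+100)^3$ therefore cannot stay in a closed half-plane, and \eqref{eq:sharp} holds for $\Delta=a/(s+100)^3$. As in Step 3 above, $\mK$ is a local minimizer.

On the other hand, $\Delta=(1-s)^2(100+s)/(1+s)^3$ gives $g^*\Delta=-(10^4+\omega^2)/(1+\omega^2)\le-1$. Take $\tilde u=t\Delta y_1$ and write $e=w_0-\sqrt\varepsilon\,x$. By \eqref{eq:F}, every sinusoidal trajectory of the first loop satisfies
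\[
|z|^2-|w|^2\le-|e|^2-2t|y_1|^2+O(t|y_1||e|+t^2|y_1|^2),
\]
uniformly in $\omega$. Since $|w|=O(|e|+|y_1|)$, the cost is below $1$ for small $t>0$. So $\mK$ is spurious.\hfill\qed
\end{example}

\section{Conclusion}\label{sec:conclusion}

For almost every plant satisfying Assumption~\ref{as:rank}, we have shown that minimal local minimizers of the full-order $\Hinf$ cost are globally optimal, and that the problem has no spurious local minimum in the frequency domain. Hidden modes can create spurious minima on open sets of plants, and decoupling these modes removes the obstruction. Our proof perturbs all eight plant matrices. It does not cover plants with fewer disturbance or performance channels, or genericity within a null subfamily such as the plants without cross weights. It also gives no rate of escape. These questions remain open.

\appendix
\section{Auxiliary Results}

\subsection{Proof of Lemma~\ref{lem:Psi}}\label{app:Psi}

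Let $2h$ and $2u$ be the multipliers of the two constraints in \eqref{eq:Psi}. The maximizer and the multipliers are linear in $\bs$ and satisfy
\[
\gamma w=B_1^\tr p+D_{11}^\tr\zeta+D_{21}^\tr h,\qquad\gamma\zeta=C_1x+D_{11}w+D_{12}u.
\]
By Assumption~\ref{as:rank}, these equations express $(p,h)$ and $(x,u)$, and hence $\bs$, as linear functions of $(w,\zeta)$. With $a=[x;w]$ and $b=[p;\zeta]$, the envelope theorem gives
\[
\bs^\tr\delta\Psi\,\bs=2b^\tr\begin{bmatrix}\delta A&\delta B_1\\\delta C_1&\delta D_{11}\end{bmatrix}a+2h^\tr[\delta C_2\ \ \delta D_{21}]a+2b^\tr[\delta B_2;\delta D_{12}]u-\delta\gamma\,(|w|^2+|\zeta|^2).
\]
In particular $\partial_\gamma\Psi\prec0$. Variations of $\theta$ produce every product of an entry of $(p,\zeta,h)$ with an entry of $w$, and every product of an entry of $\zeta$ with an entry of $(x,w,u)$. By the two equations above, they produce all products $w_iw_j$, $w_i\zeta_j$ and $\zeta_i\zeta_j$. They thus produce every quadratic form in $\bs$, which proves part 1).

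For $x=p=0$, the objective in \eqref{eq:Psi} is $2\zeta^\tr D_{11}w-\gamma|w|^2-\gamma|\zeta|^2$. Since $\gamma>\gamma_0$, it is negative definite on $\{D_{21}w=0\}$ and on $\{D_{12}^\tr\zeta=0\}$. This gives $\Psi_{gg}\prec0$ and $\Psi_{yy}\prec0$. Finally, along either direction in part 3) the feasible set does not change and the objective is affine, so the maximum is convex. \qed

\subsection{Proof of Proposition~\ref{prop:generic}}\label{app:generic}

We use the following facts \cite[Chapters 2 and 9]{bcr}. A semialgebraic function on an open set is smooth outside a set of lower dimension. Connected semialgebraic sets are connected by piecewise smooth paths. A semialgebraic set can be partitioned into finitely many smooth semialgebraic manifolds on which given polynomial maps and matrices have constant rank. Finally, Hardt's theorem states that for a continuous semialgebraic map, the target has a finite semialgebraic partition such that over each part the map is a product projection up to a semialgebraic homeomorphism. The homeomorphism can be chosen to respect a given semialgebraic subset of the source.

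Let $\pi:\cS\to\cP$ be the projection onto $\theta$. We first show that $\gamma$ is constant on each connected component of a fiber. Along a smooth path in a fiber, the function $t'\mapsto\ip{Z(t)}{M(t')}$ is nonpositive and vanishes at $t'=t$. Its derivative there is zero, and the gradient conditions reduce this to $\ip Z{\partial_\gamma M}\,d\gamma/dt=0$. We have $\bs\ne0$: otherwise $x$, $y$ and $g$ vanish, and $\eta\xi^\tr=P_{22}\xi\xi^\tr=0$ gives $R=0$. By Lemma~\ref{lem:Psi}, $\ip Z{\partial_\gamma M}<0$, so $d\gamma/dt=0$.

By Hardt's theorem, after removing a closed set of lower dimension, $\cP$ is a finite union of connected open sets $\mathcal U$ over which $\cS$ is a product. Over $\mathcal U$, the map $\pi$ is open. On each of the finitely many components $\cS_i$ of $\pi^{-1}(\mathcal U)$, we have $\gamma=\nu_i(\theta)$ for a semialgebraic function $\nu_i$. Define the semialgebraic sets
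\[
\mathcal B_i=\{(\theta,\mK')\mid\theta\in\mathcal U,\ \mK'\in\cC_q(\theta),\ J_q(\mK';\theta)<\nu_i(\theta)\}.
\]
Apply Hardt's theorem to the projection $(\theta,\mK')\mapsto\theta$ and the subset $\mathcal B_i$. Outside a further closed set of lower dimension, $\nu_i$ is smooth and the fiber of the closure $\overline{\mathcal B_i}$ is the closure of the fiber of $\mathcal B_i$. Let $\mathcal N$ be the union of all the removed sets.

Suppose that a plant outside $\mathcal N$ has an admissible spurious local minimizer $\mK$, and let $\mK^*$ be a controller with smaller cost. By Lemma~\ref{lem:kkt}, $\mK$ extends to a point of some $\cS_i$. Local minimality says that $\mK$ is not in the closure of the fiber of $\mathcal B_i$, so $(\theta,\mK)\notin\overline{\mathcal B_i}$. Let $\cS'$ consist of the points of $\cS_i$ at which $\theta\notin\mathcal N$, $(\theta,\mK)\notin\overline{\mathcal B_i}$, and $\mK^*$ is stabilizing with cost below $\gamma$. This set is nonempty, semialgebraic and open in $\cS$. Properties 1) and 2) hold on it with $\nu=\nu_i$.

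Partition $\cS'$ into smooth manifolds on which $\rank P_{12}$ and the rank of $D\pi$ are constant. Take one of the largest dimension and remove from it the closures of the others. The result $\cS^\circ$ is nonempty and open in $\cS$. On $\cS^\circ$ the map $\pi$ is open and has constant rank, so it is a submersion. It therefore has a smooth local section through every point, which is property 3). \qed

\end{document}
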